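\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ors}{{\mathbf s}}
\newcommand{\ork}{{\mathbf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Wolstenholme's Theorem for Non-homogeneous Sums\\
modulo Prime Squares and Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} Zhao extended Wolstenholme's congruence modulo
$p^2$ to homogeneous multiple harmonic sums of odd weight. We prove
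the same congruence for the indices $(1^m,3,1^m,\dots,3,1^m)$ of odd
weight and for $(3,5,3,\dots,5,3)$, under a weaker hypothesis on $p$.
The sums of the second family are then determined modulo $p^3$: each
is an explicit multiple of a single Bernoulli number. This rests on a
product formula which comes from triality.

\section{Introduction}
An index $\ors=(s_1,\dots,s_l)$ is a finite sequence of positive
integers. Its length is $l$, its weight is $|\ors|=s_1+\dots+s_l$, and
its reversal is $\overline{\ors}=(s_l,\dots,s_1)$. Truncating the
multiple zeta series of $\ors$ gives the multiple harmonic sums
$$
H(\ors;n)=\sum_{1\le k_1<\dots<k_l\le n}k_1^{-s_1}\cdots k_l^{-s_l},\qquad
S(\ors;n)=\sum_{1\le k_1\le\dots\le k_l\le n}k_1^{-s_1}\cdots k_l^{-s_l}.
$$
Both equal $1$ for the empty index. Throughout, $p$ is an odd prime,
and we abbreviate $H(\ors)=H(\ors;p-1)$ and $S(\ors)=S(\ors;p-1)$. A
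string repeated $d$ times is written $\{\cdots\}^d$, and
$1^d=\{1\}^d$. With $B_k$ the Bernoulli numbers we put
$$Z_k=B_{p-k}/k\qquad(1<k<p).$$

\subsection{Wolstenholme's Theorem and homogeneous sums}
Wolstenholme proved that $H(1)\equiv0\pmod{p^2}$ for $p\ge5$. One
factor $p$ comes from the symmetry $k\to p-k$, which applies to every
palindrome of odd weight. The content of the theorem is the second
factor. Zhao found it in all homogeneous sums of odd weight.

\begin{thm}\label{thm:Zhao} {\em (\cite[Thm.~1.5]{Zh}, odd weight)}
Let $ls$ be odd and $p\ge l+2$. If $p-1\nmid ks+1$ for every
$k=1,\dots,l$, then $H(\{s\}^l)\equiv0\pmod{p^2}$.
\end{thm}

Zhou and Cai computed the next $p$-adic digit. The case $l=1$ of their
result is Glaisher's.

\begin{thm}\label{thm:ZC} {\em (\cite{ZC}; see \cite[Thm.~1.6]{Zh})}
Let $w=ls$ and $p\ge w+3$. Then
$$
H(\{s\}^l)\equiv\begin{cases}
-\frac12 s(w+1)\,p^2Z_{w+2}\pmod{p^3}&\text{if $w$ is odd},\\
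(-1)^{l-1}s\,pZ_{w+1}\pmod{p^2}&\text{if $w$ is even}.
\end{cases}
$$
\end{thm}

\subsection{Non-homogeneous multiple harmonic sums}
Many non-homogeneous sums vanish modulo $p$. Zhao \cite[\S3.7]{Zh}
gave several families, among them $\{a,b\}^n$ with $a$ and $b$ odd, and
asked in \cite[\S3.8]{Zh} for further indices with a theorem of
Wolstenholme type. Saito and Wakabayashi \cite{SW} extended the result
on $\{a,b\}^n$ by summing over insertions of an even entry. Hessami
Pilehrood, Hessami Pilehrood and Tauraso studied the indices
$(1^a,c,1^b)$ and $(\{2\}^a,c,\{2\}^b)$ in \cite{HHT1}. In \cite{HHT2}
they conjectured cyclic sum formulas at roots of unity, and Maesaka
\cite{Ma} proved the formula for the entries $1$ and $2$. Such formulas
specialize to congruences modulo $p$.

Less is known modulo $p^2$. Zhao \cite[\S3.5]{Zh} showed that
$H(1,3,1)\equiv0\pmod{p^2}$ for $p>7$. Indices in which $1$ and $3$
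alternate have since been treated by Murahara, Onozuka and Seki
\cite{MOS}, by Hirose, Murahara and Saito \cite{HMS} for the real
analogs, and recently by Fujita \cite{Fu}, who proved the finite
versions of the formulas in \cite{HMS}. These are the closest
predecessors of the present work.

Our first result extends Thm.~\ref{thm:Zhao} to two non-homogeneous
families and keeps only one of its conditions on $p$.

\begin{thm}\label{thm:main}
Let $\ors$ be an index of odd weight $w$ of one of the following forms:
\begin{enumerate}
\item $\ors=\{s\}^l$;
\item $\ors=\big(1^m,\{3,1^m\}^n\big)$ with $m,n\ge0$;
\item $\ors=\big(3,\{5,3\}^n\big)$ with $n\ge0$.
\end{enumerate}
Then $H(\ors;p-1)\equiv0\pmod{p^2}$ for every odd prime $p$ such that
$p-1\nmid w+1$. In particular this holds for all $p\ge w+3$.
\end{thm}

For $m=1$ the second family belongs to the alternating case of
\cite{HMS,Fu}, and we claim no novelty there for large $p$. For every
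$m$ we will see that $p=w+2$ is the only odd prime at which this family
fails. We also treat runs of $1$'s of unequal lengths (see
Thm.~\ref{thm:13}).

For the third family we obtain the full analog of Thm.~\ref{thm:ZC}.
Put
$$
\lambda_m=(3+2\sqrt2)^m+(3-2\sqrt2)^m,\qquad
(\lambda_m)_{m\ge1}=(6,\,34,\,198,\,1154,\,6726,\dots).
$$

\begin{thm}\label{thm:cube}
For $n\ge0$ and $p\ge 8n+7$ we have
$$
H\big(3,\{5,3\}^n\big)\equiv S\big(3,\{5,3\}^n\big)\equiv
-\frac{\lambda_{2n+1}}{(-4)^n}\cdot\frac{B_{p-8n-5}}{8n+5}\,p^2\pmod{p^3}.
$$
For $n\ge1$ and $p\ge8n+3$ we have
\begin{align*}
H(\{5,3\}^n)&\equiv-\frac{2\lambda_{2n}}{(-4)^n}\cdot
 \frac{B_{p-8n-1}}{8n+1}\,p\pmod{p^2},\\
H(\{3,5\}^n)&\equiv\Big(\frac{2\lambda_{2n}}{(-4)^n}-8\Big)
 \frac{B_{p-8n-1}}{8n+1}\,p\pmod{p^2}.
\end{align*}
\end{thm}

In each case the primes allowed are exactly those with
$p\ge|\ors|+3$, as in Thm.~\ref{thm:ZC}. We will prove a more general
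statement, in which one sums over the insertions of any number of
$4$'s (see Thm.~\ref{thm:fours}). The only outside result used in the
proofs is Glaisher's congruence
\begin{equation}\label{equ:Glaisher}
H(2k)\equiv 2k\,pZ_{2k+1}\pmod{p^2}\qquad(p\ge 2k+3).
\end{equation}
We do not determine all indices with Wolstenholme's property. That
question is discussed in section~\ref{sec:problem}.

\section{Generalizations of Wolstenholme's Theorem}
In this section we prove Thm.~\ref{thm:main}. The first step is to turn
it into a statement modulo $p$ about the shifted sums
$$
H(\ors\,|\,T)=\sum_{0<k_1<\dots<k_l<p}\ \prod_{i=1}^l(T+k_i)^{-s_i}
=H(\ors)+H'(\ors)\,T+\cdots\in\Z_{(p)}[[T]].
$$

\begin{lem}\label{lem:reflect}
If $|\ors|$ is odd, then
$H(\ors)+H(\overline{\ors})\equiv pH'(\ors)\pmod{p^2}$.
\end{lem}
\begin{proof}
Replacing each $k_i$ by $p-k_i$ gives
$H(\overline{\ors})=-H(\ors\,|\,{-p})$.
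\end{proof}

\subsection{Homogeneous sums}
Since $H(\{s\}^l)=0$ for $l\ge p$, the first case of
Thm.~\ref{thm:main} is contained in the following proposition.

\begin{prop}
Let $ls$ be odd and $l<p$. Modulo $p^2$, the sum $H(\{s\}^l)$ is
congruent to $sp/2$ if $p-1\mid ls+1$, and to $0$ otherwise.
\end{prop}
\begin{proof}
Differentiating $\prod_{k=1}^{p-1}\big(1+x(T+k)^{-s}\big)$ at $T=0$
gives
$$
\sum_{l\ge1}H'(\{s\}^l)x^l=
s\prod_{k=1}^{p-1}(1+xk^{-s})\cdot\sum_{j\ge1}(-x)^jH(js+1).
$$
Modulo $p$, the sum $H(js+1)$ is $-1$ if $p-1\mid js+1$ and is $0$
otherwise. So the right side vanishes if $\gcd(s,p-1)>1$. If
$\gcd(s,p-1)=1$, the product is $1-x^{p-1}$, and the contributing $j$
are $j_0,\ j_0+p-1,\dots$ for one odd $j_0<p-1$. The right side is then
$sx^{j_0}$. Now apply Lemma~\ref{lem:reflect}.
\end{proof}

\subsection{Products over a complete residue system}
For the rest of this section we work over $R=\F_p[t]$. Let
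$N(T)=N_1T^{-1}+N_2T^{-2}+\cdots$ be an $r\times r$ matrix with entries
in $T^{-1}R[T^{-1}]$, and put
$$
A(T)=1+N(T),\qquad M(T)=A(T)A(T+1)\cdots A(T+p-1),\qquad \vt=T-T^p.
$$
The matrix $M$ is the $p$-curvature of a difference equation (see
\cite{PS}). Its entries are finite analogs of the multitangent
functions studied by Bouillot \cite{Bo}. Hirose \cite{Hi} used the
decay of those functions at infinity to find relations among symmetric
multiple zeta values, and we use decay in a similar way.

Let $e_j$ denote the sum of the principal $j\times j$ minors, so that
\begin{equation}\label{equ:det}
\det M=1+\tr(M-1)+e_2(M-1)+\dots+e_r(M-1).
\end{equation}
The symbol $O(T^{-k})$ refers to expansions in $R((T^{-1}))$.

\begin{lem}\label{lem:M}
{\em (i)} For $j\ge1$ we have $e_j(M-1)\in\vt^{-1}R[\vt^{-1}]$.

{\em (ii)} We have $M-1=(N_1^p-N_1)T^{-p}+O(T^{-p-1})$.

{\em (iii)} If $N_1=0$, then $M-1=O(T^{-2p})$.
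\end{lem}
\begin{proof}
(i) As $A(T)M(T+1)=M(T)A(T)$, the element $e_j(M-1)$ of
$R[T,\vt^{-1}]$ is invariant under $T\to T+1$. The ring $R[T]$ is free
over $R[\vt]$ with basis $1,T,\dots,T^{p-1}$, and looking at the top
coefficient shows that its invariants form $R[\vt]$. Hence $e_j(M-1)$
lies in $R[\vt,\vt^{-1}]$. It also vanishes at $T=\infty$.

(ii) For a matrix $V$ over $R((T^{-1}))$ put
$(\cD V)(T)=A(T)V(T+1)-V(T)$. In characteristic $p$ we have
$\cD^p=(\cD+1)^p-1$, and this operator is left multiplication by
$M-1$. If $V=CT^{-k}+O(T^{-k-1})$ with $C$ constant, then
\begin{equation}\label{equ:D}
\cD V=(N_1-k)\,C\,T^{-k-1}+O(T^{-k-2}).
\end{equation}
Apply this $p$ times, starting from $V=1$, and use
$\prod_{k=0}^{p-1}(N_1-k)=N_1^p-N_1$.

(iii) Now $\cD1=O(T^{-2})$. By \eqref{equ:D} we can choose constant
matrices $V_1,\dots,V_{p-1}$ one after another so that
$V=1+\sum_kV_kT^{-k}$ satisfies $\cD V=O(T^{-p-1})$. Then
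$(M-1)V=\cD^{p-1}(\cD V)=O(T^{-2p})$, and $V$ is invertible over
$R[[T^{-1}]]$.
\end{proof}

Let $\ork=(k_1,\dots,k_r)$ be an index of weight $K$, with subscripts
read modulo $r$. Assume that its largest entry $b$ is at least $3$ and
that no entry equals $b-1$. With the matrix units $E_{i,j}$ we take
$$N(T)=t\sum_{i=1}^rT^{-k_i}E_{i,i+1}.$$
By Lemma~\ref{lem:M}(i) there are $c_j,d_j\in R$ such that
$$
\tr(M-1)=\sum_{j\ge1}c_j\vt^{-j},\qquad \det M=1+\sum_{j\ge1}d_j\vt^{-j}.
$$
For $q\ge1$ put $\ork_{i,q}=(k_{i+1},k_{i+2},\dots,k_{i+qr-1})$.

\begin{lem}\label{lem:cd}
{\em (i)} We have
$c_{b-1}=\sum_{q\ge1}t^{qr}\sum_{i:\,k_i=b}H'(\ork_{i,q})$ in $R$,
where $1\le i\le r$.

{\em (ii)} Let $\omega$ run through the roots of $\omega^K=(-t)^r$,
with multiplicity. Then
$$\det M=\prod_\omega\Big(1-\frac{\omega-\omega^p}{\vt}\Big).$$
Each $d_j$ is a polynomial in $t^r$, in which $t^{qr}$ can occur only
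if $qK\equiv j\pmod{p-1}$.
\end{lem}
\begin{proof}
(i) The matrix $P=A(T+1)\cdots A(T+p-1)$ is regular at $T=0$. So the
polar part of $\tr(M-1)$ at $T=0$ is that of
$$
\tr(NP)=\sum_{q\ge1}t^{qr}\sum_{i=1}^rT^{-k_i}H(\ork_{i,q}\,|\,T).
$$
On the other hand $\vt^{-j}=T^{-j}(1-T^{p-1})^{-j}$ and $p-1\ge2$.
Hence $c_j=0$ for $j>b$, and $c_{b-1}$ is the coefficient of $T^{1-b}$.

(ii) We have $\det A=1-(-t)^rT^{-K}=\prod_\omega(T-\omega)/T$, and
$\prod_{k=0}^{p-1}(T+k-\omega)=-\vt+\omega-\omega^p$. This gives the
product. Thus $d_j$ is a symmetric polynomial in the $\omega$ whose
homogeneous parts have degrees congruent to $j$ modulo $p-1$. A
homogeneous symmetric polynomial in the $\omega$ is a multiple of
$t^{qr}$ if its degree is $qK$, and is zero if $K$ does not divide its
degree.
\end{proof}

\subsection{Sums with entries 1 and 3}
The next theorem contains the second case of Thm.~\ref{thm:main}.

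\begin{thm}\label{thm:13}
Let $p$ be any odd prime and let $w$ be odd. Put $\varepsilon=1$ if
$p=w+2$, and $\varepsilon=0$ otherwise.

{\em (i)} If $\ors=\big(1^m,\{3,1^m\}^n\big)$ has weight $w$, then
$$H(\ors)\equiv\varepsilon\,(m+3)\,p/2\pmod{p^2}.$$

{\em (ii)} Let $m_0,\dots,m_n\ge0$ satisfy $m_0+\dots+m_n+3n=w$. Put
$\ors_j=(1^{m_j},3,1^{m_{j+1}},3,\dots,3,1^{m_{j+n}})$, with subscripts
read modulo $n+1$. Then
$$
\sum_{j=0}^n\big(H(\ors_j)+H(\overline{\ors_j})\big)\equiv\varepsilon p\pmod{p^2}.
$$
\end{thm}
\begin{proof}
Let $\ork$ have entries $1$ and $3$, with at least one $3$. Then $N_1$
is nilpotent, and so is $N_1^p-N_1$. By L{emma}~\ref{lem:M}(ii) we get
$e_j(M-1)=O(T^{-jp-1})$. By Lemma~\ref{lem:M}(i), the minors with
$j\ge2$ therefore lie in $\vt^{-3}R[\vt^{-1}]$. Now \eqref{equ:det}
gives $c_2=d_2$.

As $K\ge3$, we have $\sum\omega=\sum\omega^2=0$, and hence also
$\sum\omega^p=\sum\omega^{2p}=0$. Lemma~\ref{lem:cd}(ii) yields
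$$
d_2=-\frac12\sum_\omega(\omega-\omega^p)^2=\sum_\omega\omega^{p+1}.
$$
This is $K(-t)^{qr}$ if $p+1=qK$ for some $q$, and is $0$ otherwise. In
the first case $qr$ is even, because all $k_i$ are odd. The index
$\ork_{i,q}$ with $k_i=3$ has weight $qK-3$. When this weight is $w$,
Lemmas~\ref{lem:reflect} and~\ref{lem:cd}(i) give
$$
\sum_{i:\,k_i=3}\big(H(\ork_{i,q})+H(\overline{\ork_{i,q}})\big)
\equiv\varepsilon Kp\pmod{p^2}.
$$
For (i) take $\ork=(3,1^m)$ and $q=n+1$. For (ii) take
$\ork=(3,1^{m_0},\dots,3,1^{m_n})$ and $q=1$, so that $K=p+1$ when
$\varepsilon=1$.
\end{proof}

\subsection{Sums with alternating 3 and 5}
We now prove the third case of Thm.~\ref{thm:main}. Here the term $e_2$
in \eqref{equ:det} cannot be discarded, but a symmetry determines its
leading coefficient.

\begin{proof}[End of the proof of Thm.~\ref{thm:main}]
Take $\ork=(5,3)$, so that $r=2$ and $K=8$. By Lemma~\ref{lem:M}(iii)
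there is a constant matrix $C$ with
$$M-1=CT^{-2p}+O(T^{-2p-1}).$$
On $2\times2$ matrices the adjugate is linear and reverses products.
Both exponents in $\ork$ are odd, so $A(-T)=\adj A(T)$, and therefore
$M(1-T)=\adj M(T)$. Comparing leading terms gives $C=\adj C$. Thus $C$
is a scalar matrix, say $C=\kappa\cdot1$. By Lemma~\ref{lem:M}(i) we
obtain $c_2=2\kappa$ and
$$\det(M-1)\in\kappa^2\vt^{-4}+\vt^{-5}R[\vt^{-1}].$$
Then \eqref{equ:det} gives $d_2=2\kappa$ and $d_4=c_4+\kappa^2$. With
Lemma~\ref{lem:cd}(i) this reads
$$
\sum_{n\ge0}H'\big(3,\{5,3\}^n\big)\,t^{2n+2}=d_4-\tfrac14d_2^2 .
$$
By Lemma~\ref{lem:cd}(ii), $t^{2n+2}$ can occur on the right only if
$8n+8\equiv4\pmod{p-1}$. Since $w=8n+3$, this condition says
$p-1\mid w+1$. For all other $p$ we get $p\mid H'(3,\{5,3\}^n)$, and
Lemma~\ref{lem:reflect} finishes the proof.
\end{proof}

\section{Non-homogeneous sums modulo prime cubes}
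To prove Thm.~\ref{thm:cube} we introduce three systems of differential
equations and multiply their solutions. The model is the factorization,
due to Borwein, Bradley, Broadhurst and Lison\v{e}k \cite{BBBL}, of the
generating function of the polylogarithms with index $\{3,1\}^n$ into
two Gauss series. Our three systems come from the three
$8$-dimensional representations of $\mathfrak{so}_8$, and the product
is the one behind triality (see \cite{SV}). No Lie theory is needed to
follow the argument.

\subsection{Three differential systems}
Let $\cR=\Z_{(p)}[t_2,t_3]$ and $t_1=-t_2-t_3$. For vectors $f,g$ with
two components put $[f,g]=f_1g_2-f_2g_1$. Any three such vectors
satisfy
\begin{equation}\label{equ:Cramer}
[x,g]f-[x,f]g=[f,g]x.
\end{equation}
We fix
$$x_0=(-t_2,t_1),\quad x_1=(1,0),\quad x_2=(0,1),\quad x_3=(-1,-1).$$
Then $[x_1,x_2]=[x_2,x_3]=[x_3,x_1]=1$, and $[x_i,x_0]=t_i$ for
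$i=1,2,3$.

Put $\partial=z\,d/dz$ and $y=\frac{z}{1-z}\,x_0$. For
$\{i,j,k\}=\{1,2,3\}$ let $\Sigma_i$ be the system
\begin{align*}
\partial a&=[y,v], & \partial u&=ax_i+cy, & \partial b_j&=[x_j,u],\\
\partial b_k&=[x_k,u], & \partial v&=b_jx_k+b_kx_j, & \partial c&=[x_i,v].
\end{align*}
The unknowns are four scalars $a,b_j,b_k,c$ and two vectors $u,v$, all
power series in $z$ over $\cR\otimes\Q$. The system is symmetric in $j$
and $k$.

Write $f\langle\nu\rangle$ for the coefficient of $z^\nu$ in $f$, and
put
$$
\xi_\nu=\sum_{\mu=0}^\nu[x_0,v\langle\mu\rangle],\qquad
\eta_\nu=\sum_{\mu=0}^\nu c\langle\mu\rangle .
$$
For $\nu\ge1$ the coefficients of $z^\nu$ in $\Sigma_i$ give
$a\langle\nu\rangle=\xi_{\nu-1}/\nu$ and
\begin{equation}\label{equ:rec}
u\langle\nu\rangle=\frac{\xi_{\nu-1}}{\nu^2}\,x_i+\frac{\eta_{\nu-1}}{\nu}\,x_0,
\qquad b_j\langle\nu\rangle=\frac{[x_j,u\langle\nu\rangle]}{\nu},
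\end{equation}
and likewise for $b_k$. If $(i,j,k)$ is a cyclic permutation of
$(1,2,3)$, the last two equations then give
$$
v\langle\nu\rangle=\frac{\xi_{\nu-1}}{\nu^4}(x_j-x_k)
+\frac{\eta_{\nu-1}}{\nu^3}(t_jx_k+t_kx_j),\qquad
c\langle\nu\rangle=\frac{2\xi_{\nu-1}}{\nu^5}+\frac{(t_k-t_j)\eta_{\nu-1}}{\nu^4}.
$$
Consequently
\begin{equation}\label{equ:Ai}
\binom{\xi_\nu}{\eta_\nu}=A_i(\nu)\binom{\xi_{\nu-1}}{\eta_{\nu-1}},\qquad
A_i(\nu)=\begin{pmatrix}
1+(t_k-t_j)\nu^{-4}&-2t_jt_k\nu^{-3}\\
2\nu^{-5}&1+(t_k-t_j)\nu^{-4}
\end{pmatrix}.
\end{equation}

These recursions show that a solution is determined by its constant
term. They also show that there is a solution with any prescribed
$v\langle0\rangle\in\cR x_i$ and $c\langle0\rangle\in\cR$ and with all
other constant terms zero. For such a solution, the coefficients of
$z^\nu$ with $\nu<p$ are defined over $\cR$.

\begin{lem}\label{lem:product}
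Let $\{i,j,k\}=\{1,2,3\}$. Suppose $(a,u,b_j,b_k,v,c)$ solves
$\Sigma_i$ and
$(\tilde a,\tilde u,\tilde b_i,\tilde b_k,\tilde v,\tilde c)$ solves
$\Sigma_j$. Then the following is a solution of $\Sigma_k$:
\begin{align*}
\hat a&=[u,\tilde u]+b_j\tilde a-a\tilde b_i, &
\hat u&=\tilde av-a\tilde v+\tilde b_ku-b_k\tilde u,\\
\hat b_i&=c\tilde a-b_k\tilde b_i-[u,\tilde v], &
\hat b_j&=b_j\tilde b_k-a\tilde c-[v,\tilde u],\\
\hat v&=b_j\tilde v-\tilde b_iv+c\tilde u-\tilde cu, &
\hat c&=[v,\tilde v]+c\tilde b_k-b_k\tilde c.
\end{align*}
\end{lem}
\begin{proof}
Differentiate, substitute $\Sigma_i$ and $\Sigma_j$, and remove the
terms which cancel in pairs. For the scalars what remains is
\begin{align*}
\partial\hat a&=b_j[y,\tilde v]-\tilde b_i[y,v]+c[y,\tilde u]-\tilde c[y,u]
 =[y,\hat v],\\
\partial\hat b_h&=\tilde a[x_h,v]-a[x_h,\tilde v]+\tilde b_k[x_h,u]-b_k[x_h,\tilde u]
 =[x_h,\hat u]\qquad(h=i,j),\\
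\partial\hat c&=b_j[x_k,\tilde v]-\tilde b_i[x_k,v]+c[x_k,\tilde u]-\tilde c[x_k,u]
 =[x_k,\hat v].
\end{align*}
For the vectors what remains is
\begin{align*}
\partial\hat u={}&(b_j\tilde a-a\tilde b_i)x_k+\big([x_k,\tilde u]u-[x_k,u]\tilde u\big)\\
&+(c\tilde b_k-b_k\tilde c)y+\big([y,\tilde v]v-[y,v]\tilde v\big),\\
\partial\hat v={}&(c\tilde a-b_k\tilde b_i)x_j-\big([x_j,\tilde v]u-[x_j,u]\tilde v\big)\\
&+(b_j\tilde b_k-a\tilde c)x_i-\big([x_i,\tilde u]v-[x_i,v]\tilde u\big).
\end{align*}
By \eqref{equ:Cramer} these equal $\hat ax_k+\hat cy$ and
$\hat b_ix_j+\hat b_jx_i$ respectively.
\end{proof}

\subsection{Congruences among the three products}
Define elements of $\cR$ by
$$
P_i=A_i(p-1)\cdots A_i(2)A_i(1)=
\begin{pmatrix}\alpha_i&\beta_i\\ \gamma_i&\delta_i\end{pmatrix},
\qquad \tau_i=\frac{\alpha_i+\delta_i}2 .
$$
We have $A_i(p-\nu)\equiv\adj A_i(\nu)\pmod p$. Multiplying out from
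the middle of the product, we see that $P_i$ is a scalar matrix modulo
$p$. Thus $\beta_i$, $\gamma_i$ and $\alpha_i-\delta_i$ are divisible
by $p$. Since
$\tau_i^2=\det P_i+\beta_i\gamma_i+\frac14(\alpha_i-\delta_i)^2$, it
follows that
\begin{equation}\label{equ:tau}
\tau_i^2\equiv\det P_i=\prod_{\nu=1}^{p-1}
\big(1+2(t_k-t_j)\nu^{-4}+t_i^2\nu^{-8}\big)\pmod{p^2},
\end{equation}
where $(i,j,k)$ is cyclic. So the three traces are known modulo $p^2$.
The product formula recovers $\alpha_i$, $\beta_i$ and $\delta_i$ from
them.

\begin{prop}\label{prop:key}
For every odd prime $p$ we have
\begin{align}
t_i\alpha_i&\equiv-t_j\tau_j-t_k\tau_k\pmod{p^2}
 \qquad(\{i,j,k\}=\{1,2,3\}),\label{equ:alpha}\\
t_1\beta_1&\equiv p\big(t_1(t_2-t_3)\tau_1+t_2^2\tau_2-t_3^2\tau_3\big)\pmod{p^3}.
\label{equ:beta}
\end{align}
\end{prop}
\begin{proof}
Let $i\ne j$. In Lemma~\ref{lem:product} take the solution of
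$\Sigma_i$ whose only nonzero constant term is $c\langle0\rangle=1$,
and the solution of $\Sigma_j$ whose only nonzero constant term is
$\tilde v\langle0\rangle=x_j$. By \eqref{equ:Ai},
$$
(\xi_{p-1},\eta_{p-1})=(\beta_i,\delta_i),\qquad
(\tilde\xi_{p-1},\tilde\eta_{p-1})=-t_j(\alpha_j,\gamma_j).
$$
The resulting solution of $\Sigma_k$ has constant term zero, so it
vanishes identically. In particular
$$b_j\tilde v-\tilde b_iv+c\tilde u-\tilde cu=0.$$

Take the coefficient of $z^p$. A product of two coefficients of orders
less than $p$ is defined over $\cR$. Each other term has a constant
term as one factor. Hence
$b_j\langle p\rangle x_j+\tilde u\langle p\rangle\in\cR^2$. By
\eqref{equ:rec} this vector is
$$
\Big(\frac{[x_j,x_i]\beta_i}{p^3}+\frac{t_j(\delta_i-\alpha_j)}{p^2}\Big)x_j
-\frac{t_j\gamma_j}{p}\,x_0 .
$$
As $p\mid\gamma_j$, the coefficient of $x_j$ lies in $\cR$. That is,
\begin{equation}\label{equ:key}
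[x_i,x_j]\,\beta_i\equiv p\,t_j(\delta_i-\alpha_j)\pmod{p^3}\qquad(i\ne j).
\end{equation}

Add the congruences \eqref{equ:key} for the pairs $(i,j)$ and $(i,k)$.
Since $[x_i,x_j]+[x_i,x_k]=0$ and $t_j+t_k=-t_i$, we get
$t_i\delta_i\equiv-t_j\alpha_j-t_k\alpha_k\pmod{p^2}$. Hence
$$2t_i\tau_i\equiv t_i\alpha_i-t_j\alpha_j-t_k\alpha_k\pmod{p^2}.$$
Adding the corresponding congruences for $2t_j\tau_j$ and $2t_k\tau_k$
gives \eqref{equ:alpha}.

Finally, take $(i,j)=(1,2)$ in \eqref{equ:key} and use
$\delta_1=2\tau_1-\alpha_1$. With \eqref{equ:alpha} this gives
$$
t_1\beta_1\equiv p\big(t_2(2t_1\tau_1+t_2\tau_2+t_3\tau_3)
+t_1(t_1\tau_1+t_3\tau_3)\big)\pmod{p^3},
$$
which is \eqref{equ:beta}.
\end{proof}

\subsection{Evaluation by Bernoulli numbers}
Let $H^{[e]}(\ors)$ be the sum of $H$ over the $\binom{l+e}{e}$ ways of
inserting $e$ entries equal to $4$ into an index $\ors$ of length $l$.
Put $X=-4t_2t_3$ and $Y=t_3-t_2$. Expanding the product $P_1$, we find
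\begin{equation}\label{equ:gen}
\begin{gathered}
\alpha_1=\sum_{n,e\ge0}H^{[e]}(\{5,3\}^n)X^nY^e,\qquad
\delta_1=\sum_{n,e\ge0}H^{[e]}(\{3,5\}^n)X^nY^e,\\
2\beta_1=\sum_{n,e\ge0}H^{[e]}\big(3,\{5,3\}^n\big)X^{n+1}Y^e .
\end{gathered}
\end{equation}
For cyclic $(i,j,k)$ let $\rho_i,\rho_i'$ be the roots of
$\rho^2-2(t_j-t_k)\rho+t_i^2$, and put
$\sigma_{i,m}=\rho_i^m+\rho_i'^{\,m}$. This is a homogeneous polynomial
of degree $m$ in $\Z[t_2,t_3]$. When $t_1=0$, the four roots
$\rho_2,\rho_2',\rho_3,\rho_3'$ all equal $t_3=-t_2$. Therefore
$$
F_m=\frac{t_2\sigma_{2,m}+t_3\sigma_{3,m}}{t_1},\qquad
G_m=(t_2-t_3)\sigma_{1,m}+\frac{t_2^2\sigma_{2,m}-t_3^2\sigma_{3,m}}{t_1}
$$
also belong to $\Z[t_2,t_3]$.

\begin{thm}\label{thm:fours}
Let $m\ge1$ and $p\ge4m+3$. Then
\begin{align*}
\sum_{2n+e=m}H^{[e]}(\{5,3\}^n)X^nY^e&\equiv 2F_m\,pZ_{4m+1}\pmod{p^2},\\
\sum_{2n+e=m}H^{[e]}(\{3,5\}^n)X^nY^e&\equiv-(2F_m+4\sigma_{1,m})\,pZ_{4m+1}\pmod{p^2},\\
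\sum_{2n+e=m-1}H^{[e]}\big(3,\{5,3\}^n\big)X^{n+1}Y^e&\equiv-4G_m\,p^2Z_{4m+1}\pmod{p^3}.
\end{align*}
In particular, $H^{[e]}\big(3,\{5,3\}^n\big)\equiv0\pmod{p^2}$ whenever
$p\ge8n+4e+7$.
\end{thm}
\begin{proof}
We discard all terms of degree greater than $m$ in $t_2,t_3$. By
\eqref{equ:tau} and \eqref{equ:Glaisher},
\begin{equation}\label{equ:detP}
\det P_i=\exp\Big(-\sum_{h=1}^m\frac{\sigma_{i,h}}{h}H(4h)\Big)
\equiv1-4p\sum_{h=1}^m\sigma_{i,h}Z_{4h+1}\pmod{p^2}.
\end{equation}
Since $p$ is odd, a square root with constant term $1$ is unique. So
\eqref{equ:tau} shows that the part of $\tau_i$ of degree $m$ is
congruent to $-2p\,\sigma_{i,m}Z_{4m+1}$ modulo $p^2$.

Now take the part of degree $m+1$ in \eqref{equ:alpha} with $i=1$, and
the part of degree $m+2$ in \eqref{equ:beta}. Both involve only the
parts of the $\tau_i$ of degree $m$. We may cancel $t_1$, which is not
a zero divisor modulo any power of $p$. Together with \eqref{equ:gen}
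and $\delta_1=2\tau_1-\alpha_1$, this gives the three congruences. The
last assertion follows because $X$ and $Y$ are algebraically
independent modulo $p$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:cube}]
Put $t_2=t_3=1$ in Thm.~\ref{thm:fours}. Then $t_1=-2$, $X=-4$ and
$Y=0$, so only the terms with $e=0$ survive. Moreover
$$
\sigma_{2,m}=\lambda_m,\qquad\sigma_{3,m}=(-1)^m\lambda_m,\qquad
\sigma_{1,2n}=2(-4)^n .
$$
Hence $F_{2n}=-\lambda_{2n}$ and $G_{2n+1}=-\lambda_{2n+1}$, and all
three congruences for $H$ follow.

For $S$ put $t_2=t_3=t$, so that $A_1(\nu)=1+N_\nu$ with $N_\nu$
off-diagonal. The sums $S$ are generated by the product of the matrices
$(1-N_\nu)^{-1}=A_1(\nu)/\det A_1(\nu)$, and this product is
$P_1/\det P_1$. Thus replacing $H$ by $S$ in the series $\beta_1$ gives
$\beta_1/\det P_1$. Let $m=2n+1$. The series $\beta_1$ is divisible by
$t^2$, and by Thm.~\ref{thm:fours} it vanishes modulo $p^2$ up to
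degree $m+1$. By \eqref{equ:detP} we have $\det P_1\equiv1\pmod p$ up
to degree $m$. So the coefficients of $t^{m+1}$ in $\beta_1$ and in
$\beta_1/\det P_1$ agree modulo $p^3$.
\end{proof}

\begin{rem}
The first instances of Thm.~\ref{thm:cube} are $H(3)\equiv-6p^2Z_5$,
$H(5,3)\equiv17pZ_9$ and $H(3,5)\equiv-25pZ_9$. They agree with
Thm.~\ref{thm:ZC} and with the length two formula in \cite[\S3.1]{Zh}.
The next one is
$$H(3,5,3;p-1)\equiv\frac{99}{26}\,B_{p-13}\,p^2\pmod{p^3}\qquad(p\ge17).$$
\end{rem}

As in the homogeneous case, we can now say exactly when a third factor
$p$ appears.

\begin{cor}
Let $p\ge8n+7$. Then $H\big(3,\{5,3\}^n;p-1\big)\equiv0\pmod{p^3}$ if
and only if $(p,p-8n-5)$ is an irregular pair or $p\mid\lambda_{2n+1}$.
\end{cor}

For example, $\lambda_5=2\cdot3\cdot19\cdot59$, so
$H(3,5,3,5,3;58)\equiv0\pmod{59^3}$.

\subsection{A problem in the general case}\label{sec:problem}
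At least one index outside Thm.~\ref{thm:main} has Wolstenholme's
property. According to \cite[\S3.4]{Zh}, we have
$H(4,3,5)\equiv H(5,3,4)\equiv0\pmod p$ for $p\ge17$. For these primes
Lemma~\ref{lem:reflect} and Thm.~\ref{thm:ZC} give
$$
2H(4,3,4)\equiv-p\big(4H(5,3,4)+3H(4,4,4)+4H(4,3,5)\big)\equiv0\pmod{p^2}.
$$

\begin{prob}
Suppose $H(\ors;p-1)\equiv0\pmod{p^2}$ for all large primes $p$. Must
$\ors$ be $(4,3,4)$ or one of the indices in Thm.~\ref{thm:main}?
\end{prob}

We leave this open. By \eqref{equ:Glaisher}, a positive answer would
imply that for every odd $k\ge3$ there are infinitely many primes $p$
with $p\nmid B_{p-k}$. This is the non-vanishing conjecture of Kaneko
and Zagier (see \cite[Conj.~1.30]{Ba}).

\end{document}
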